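\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
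\newcommand{\dotp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Measure estimation on manifolds of large dimension]{Measure estimation on manifolds of large dimension: a cutoff at the volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ i.i.d.~points whose law has a density, bounded above and below, on an unknown $d$-dimensional submanifold of reach $\tau$. Known guarantees for estimating this law to Wasserstein accuracy $\eps$ require a number of points growing like $\eps^{-cd}$. We show that this factor is unnecessary for all accuracies down to $\tau\sqrt{\log d/d}$. Let $N$ be the volume of the manifold divided by that of a $d$-ball of radius $\tau$. For manifolds of diameter $O(\tau)$, the minimax risk is of order $\tau$ when $n\lesssim N/d$, and it is of order $\tau\sqrt{\log d/d}$ when $n/\log n$ exceeds $N$ by a suitable power of $d$. No polynomial factor in $d$ improves on this accuracy. The upper bound holds in every ambient dimension, under no geometric assumption besides the reach, and at sample sizes for which most of the manifold has no observation within distance $\tau/2$. It rests on a structure theorem: the law is close to a mixture of polynomial images of a sphere, with $N\,\mathrm{poly}(d)$ coefficient vectors in total.
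\end{abstract}

\maketitle

\section{Introduction}

The number of observations needed to estimate a probability distribution on $\R^D$ grows exponentially with $D$. The manifold assumption is a standard way out: one supposes that the distribution $\mu$ lives on an unknown submanifold $M$ of dimension $d\ll D$, whose reach is at least $\tau$. In this setting, the rates for reconstructing $M$ \cite{GPVW,AL}, the sample sizes for recovering its homology \cite{NSW} or for testing the assumption \cite{NM,FMN}, and the speed of convergence of the empirical measure \cite{WB,BJPR} depend on $d$ and not on $D$. For the estimation of $\mu$ itself, Divol \cite{Divol} extended the results of Niles-Weed and Berthet \cite{NWB} to an unknown $\CC^k$ manifold. If the density is bounded above and below and has regularity $0<s\leq k-1$, he showed that the minimax rate for the Wasserstein distance $W_p$ is
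\begin{equation}\label{eq:divol}
n^{-\frac{s+1}{2s+d}}\qquad (d\geq 3).
\end{equation}
Similar rates are known for adversarial losses and for generative models \cite{TY,SAL}.

These results trade one curse of dimensionality for another. According to \eqref{eq:divol}, an accuracy $\eps$ costs about $\eps^{-(2s+d)/(s+1)}$ observations, whereas estimates of $d$ for image datasets are in the tens \cite{Pope}. Since \eqref{eq:divol} is minimax, the exponential cost is commonly regarded as a feature of the model, and further structure has been introduced to avoid it, see e.g.~\cite{GP}. However, \eqref{eq:divol} describes the limit $n\to\infty$ at fixed $d$, with constants that depend on $d$. It does not say how many observations a given accuracy requires when $d$ is large. This is the question that we study.

Let $\omega_d$ be the volume of the unit ball of $\R^d$, and let $\fmin$ be the lower bound on the density. The relevant quantity turns out to be
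\begin{equation}\label{eq:N}
N=\frac{1}{\fmin\,\omega_d\,\tau^d},
\end{equation}
which equals $\vol_M(M)/(\omega_d\tau^d)$ for the uniform measure. Our main result (Theorem \ref{thm:upper}) is that $N\,\mathrm{poly}(d)$ observations, up to a factor $\log n$, suffice to estimate $\mu$ with an error of order $\tau\sqrt{\log d/d}$. Both the sample size and the accuracy are optimal (Theorem \ref{thm:lower}). For manifolds of diameter $O(\tau)$ and $d^3\leq N\leq e^{d^2}$, the minimax risk for $W_p$ is of order
\begin{equation}\label{eq:cutoff}
\begin{cases}
\tau & \text{ if } n\lesssim N/d,\\[2pt]
\tau\sqrt{\dfrac{\log d}{d}} & \text{ if } Nd^{2p+8}\leq n\leq Nd^{A},
\end{cases}
\end{equation}
for every fixed $A$, with constants that depend neither on $d$ nor on $D$. The risk therefore has a cutoff: it falls from a constant to $o(1)$ within a window that is polynomial in $d$. The number $N$ is usually exponential in $d$ (it is about $2^d$ for a sphere of radius $2\tau$), and the first line of \eqref{eq:cutoff} shows that this cost is real. Narayanan and Mitter \cite{NM} proved a lower bound of the same kind for manifold fitting. What disappears is the factor $\eps^{-cd}$. To reach the accuracy in \eqref{eq:cutoff}, the empirical measure needs at least $N(cd/\log d)^{d/2}$ observations. To our knowledge, all previous guarantees in this model require a sample that is dense in $M$ at a scale that shrinks with $\eps$. In the second regime of \eqref{eq:cutoff}, the sample is not even dense at scale $\tau/2$ (Proposition \ref{prop:local}).

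The estimator is accordingly not local. Its building blocks are the geodesic spheres of radius $\pi\tau/2$. Since the geodesic flow preserves volume, they average to the volume measure, and comparison with the round sphere shows that about $N$ of them suffice. Each is a Lipschitz image of $\Sp^{d-1}$, hence is close to a polynomial image. The key point is a stability inequality (Lemma \ref{lem:energy}): the degree needed is controlled by the logarithm of the excess volume of the geodesic sphere. Spheres that are expensive to describe are therefore large, so that few of them are needed, and the saving pays for the expense.

Several ingredients are classical. Averaging over the geodesic flow to bound volumes goes back at least to Berger \cite{Berger}, and the round sphere is known to minimize the volume at given reach \cite{IST}. Bizeul and Klartag \cite{BK} use low-degree polynomials to learn Lipschitz functions under a log-concave measure in high dimension. Our sparsification step is a weighted form of Wyner's covering argument \cite{Wyner}. We remove the ambient dimension by sample compression in the spirit of \cite{ABHLMP}, and we select among candidates by a variant of the method of Yatracos \cite{Yatracos}. Long curves of bounded curvature also serve as hard instances in \cite{KWW}, for a different problem.

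\medskip
Section \ref{sec:prelim} gathers the tools and defines the model. The estimator and the main results are in Section \ref{sec:main}, and the upper bounds are proven in Section \ref{sec:proofs}. Section \ref{sec:comp} discusses computation and open questions. The lower bounds are proven in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq 2$. The letters $c,C$ and the symbol $\lesssim$ refer to universal constants; in particular, \textbf{they depend neither on $d$ nor on $D$}. We write $\pr_E$ for the orthogonal projection on an affine subspace $E$, and $A^r$ for the closed $r$-neighborhood of a set $A$. The unit sphere of $\R^d$ is denoted by $\Sp$ and its uniform probability measure by $\lambda$. Lipschitz constants refer to the Euclidean distance.

\subsection{Geometry of manifolds with positive reach}

By a manifold, we mean a smooth compact connected $d$-dimensional submanifold $M\subset\R^D$ without boundary. Its reach \cite{Federer} is the supremum of the $\tau$ such that every point at distance less than $\tau$ from $M$ has a unique nearest point in $M$. For $x\in M$, we identify the unit sphere of $T_xM$ with $\Sp$ through an orthonormal frame, chosen measurably in $x$. Let $A_x(t,u)$ be the differential at $u$ of the map $u\in\Sp\mapsto\exp_x(tu)\in\R^D$, and let $J_x(t,u)$ be the product of its $d-1$ singular values.

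\begin{lemma}\label{lem:geom}
Let $M$ be a manifold of reach at least $1$, and let $x\in M$.
\begin{enumerate}
\item\label{it:curv} Unit speed geodesics have acceleration at most $1$ in $\R^D$, the sectional curvatures lie in $[-2,1]$, and the injectivity radius is at least $\pi$.
\item\label{it:rauch} For $0<t<\pi$, the singular values of $A_x(t,u)$ lie between $\sin t$ and $\sinh(\sqrt2t)/\sqrt2$.
\item\label{it:gunther} On the geodesic ball of radius $\pi$ around $x$, the measure $\vol_M$ is the image of $d\omega_d\,J_x(t,u)\,\dd t\,\dd\lambda(u)$ by $(t,u)\mapsto\exp_x(tu)$. The function $t\mapsto J_x(t,u)/\sin^{d-1}t$ is nondecreasing on $(0,\pi)$.
\item\label{it:liouville} For $t\in\R$ and $\phi$ bounded and measurable, $\iint\phi(\exp_x(tu))\,\dd\lambda(u)\,\dd\vol_M(x)=\int\phi\,\dd\vol_M$.
\end{enumerate}
\end{lemma}

Point \ref{it:curv} is \cite[Proposition A.1]{AKCMRW}. Points \ref{it:rauch} and \ref{it:gunther} then follow from the comparison theorems of Rauch and G\"unther, and \ref{it:liouville} is the invariance of the Liouville measure under the geodesic flow; see \cite{Chavel} for all three.

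\subsection{Wasserstein and Prokhorov distances}

For $1\leq p<\infty$, the distance $W_p(\mu,\nu)$ is the infimum of $(\E|X-Y|^p)^{1/p}$ over the couplings $(X,Y)$ of $\mu$ and $\nu$. We will work with a notion that controls all these distances at once.

\begin{definition}
For probability measures $\mu,\nu$ and $r,\alpha\geq0$, we write $\mu\sim_{r,\alpha}\nu$ if there is a coupling $(X,Y)$ of $\mu$ and $\nu$ with $\P(|X-Y|>r)\leq\alpha$.
\end{definition}

By Strassen's theorem \cite[Section 11.6]{Dudley}, $\mu\sim_{r,\alpha}\nu$ if and only if
\begin{equation}\label{eq:strassen}
\mu(A)\leq\nu(A^r)+\alpha\quad\text{for every closed set }A.
\end{equation}
We use the following consequences without further mention. The relation is preserved by taking mixtures with the same weights. If $\mu\sim_{r,\alpha}\nu\sim_{r',\alpha'}\xi$, then $\mu\sim_{r+r',\alpha+\alpha'}\xi$. Pushing forward by an $L$-Lipschitz map multiplies $r$ by $L$. The relation $\mu\sim_{0,\alpha}\nu$ means that the total variation distance is at most $\alpha$. Finally, if both measures live on a set of diameter $\Delta$, then $\mu\sim_{r,\alpha}\nu$ implies $W_p(\mu,\nu)\leq r+\Delta\alpha^{1/p}$.

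\subsection{Functions on the sphere}

For $g:\Sp\to\R^D$, let $\|g\|$ be its norm in $L_2(\lambda)$, and let $\Pi_mg$ be its orthogonal projection on the polynomial maps of degree at most $m$. We set
\[P_m=(d+1)^m\qquad\text{and}\qquad w_m=P_m^2.\]
The real polynomials of degree at most $m$ form a space of dimension at most $P_m$. As spherical harmonics of degree $m+1$ have eigenvalue $(m+1)(m+d-1)\geq md$, we have for $m\geq1$
\begin{equation}\label{eq:tail}
\|g-\Pi_mg\|^2\leq\frac1{md}\int\|\nabla g\|_{\HS}^2\,\dd\lambda.
\end{equation}
If $\phi:\Sp\to\R$ is $1$-Lipschitz with mean $\bar\phi$, then concentration of measure \cite[Chapter 5]{Ledoux} gives
\begin{equation}\label{eq:levy}
\lambda(\phi\geq\bar\phi+t)\leq e^{-(d-1)t^2/2}\leq e^{-dt^2/4},\qquad t\geq0.
\end{equation}

\begin{lemma}\label{lem:cond}
Let $\lambda'$ be a probability measure with $\lambda'\leq B\lambda$, and let $0<\alpha<1$.
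\begin{enumerate}
\item\label{it:cond1} We have $\lambda'\sim_{r,\alpha}\lambda$ for $r=4\sqrt{\log(B/\alpha)/d}$.
\item\label{it:cond2} If $\phi\geq 0$ is $1$-Lipschitz, its norms in $L_2(\lambda)$ and $L_2(\lambda')$ differ by at most $C\sqrt{\log(2B)/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check \eqref{eq:strassen} for a closed set $A\subset\Sp$, and we may assume that $\lambda'(A)>\alpha$. Let $\phi=\dist(\cdot,A)$. By \eqref{eq:levy}, $\alpha/B<\lambda(A)\leq e^{-d\bar\phi^2/4}$, so that $\bar\phi\leq r/2$. By \eqref{eq:levy} again, $\lambda(A^r)\geq1-\alpha$. This proves \ref{it:cond1}. For \ref{it:cond2}, integrating the bound $\lambda'(|\phi-\bar\phi|>t)\leq\min(1,2Be^{-dt^2/4})$, which also holds for $\lambda$, shows that both norms are within $C\sqrt{\log(2B)/d}$ of $\bar\phi$.
\end{proof}

\subsection{Statistical model}

Fix $\tau>0$ and $0<\fmin\leq\fmax$. Let $N$ be as in \eqref{eq:N}, and let $\kappa=\fmax/\fmin$.

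\begin{definition}
The model $\QQ_{d,D}$ consists of the probability measures $\mu=f\cdot\vol_M$, where $M\subset\R^D$ is a manifold of reach at least $\tau$ and $\fmin\leq f\leq\fmax$. For $R\geq\tau$, the submodel $\QQ_{d,D}(R)$ is obtained by requiring that $M$ have Euclidean diameter at most $R$. A sample from $\mu$ with noise level $\gamma\geq0$ is an i.i.d.~sequence $X_i=Y_i+Z_i$, where $Y_i$ has law $\mu$ and $|Z_i|\leq\gamma$. The noise $Z_i$ may depend on $Y_i$ in any way.
\end{definition}

This contains the models of \cite{Divol} for all $k\geq2$ and $s\geq0$, tubular noise included. We assume that $N\geq1$, as the model is otherwise empty \cite{IST}. The minimax risk, for noise-free samples, is
\[\RR_n(W_p)=\sup_{D>d}\ \inf_{\hat\mu}\ \sup_{\mu\in\QQ_{d,D}(R)}\E W_p(\hat\mu,\mu).\]

\section{Estimation on an unknown manifold of large dimension}\label{sec:main}

We describe the construction for $\tau=1$; the general case follows by rescaling, which leaves $N$ and $\kappa$ unchanged. Fix $\alpha\in(0,1/2]$ and set
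\begin{equation}\label{eq:param}
r_0=\sqrt{\frac{\log(\kappa d/\alpha)}d},\qquad r=r_0+\gamma,\qquad N_0=5d^{5/2}N,\qquad\Lambda_0=\frac{2N_0}{\alpha^2}.
\end{equation}
Note that $r_0^2\geq\log(d+1)/d\geq1/d$. Our starting point is that every measure of the model has a short description.

\begin{theorem}[Structure of the model]\label{thm:structure}
Let $\tau=1$ and $\mu\in\QQ_{d,D}$, with support $M$. There are integers $m_1,\dots,m_K\geq1$ and $6$-Lipschitz maps $g_1,\dots,g_K:\Sp\to M$ such that $\|g_j-\Pi_{m_j}g_j\|\leq7r_0$ for every $j$,
\[\Lambda:=\sum_{j=1}^Kw_{m_j}\leq\Lambda_0\qquad\text{and}\qquad\mu\sim_{75r_0,4\alpha}\frac1\Lambda\sum_{j=1}^Kw_{m_j}(g_j)_\#\lambda.\]
\end{theorem}

The degrees $m_j$ may be as large as $d/\log d$. What matters is that a component of high degree has a large weight, so that the total number of coefficients stays below $\Lambda_0$. The estimator looks for a mixture of this form. It is built in three steps, the first two of which use only $X_1,\dots,X_{n'}$, where $n'=\lfloor n/2\rfloor$.

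\begin{itemize}
\item \textbf{Nets.} Let $m\geq1$ and $\ell_m=d^2P_m$. For $I=(i_0,\dots,i_{\ell_m})\in\{1,\dots,n'\}^{\ell_m+1}$, let $E_I$ be the affine span of the points $X_i$, $i\in I$. Let $\GG(m,I)$ be the set of $6$-Lipschitz maps $g:\Sp\to E_I$ such that $\sup|g-X_{i_0}|\leq\pi+r$ and $\|g-\Pi_mg\|\leq7r_0$. Let $\NN(m,I)$ be a maximal subset of $\GG(m,I)$ whose distinct elements satisfy $\|\Pi_mg-\Pi_mg'\|>r$.
\item \textbf{Candidates.} Let $\CC$ be the finite set of all the mixtures $\Lambda^{-1}\sum_{j=1}^Kw_{m_j}(g_j)_\#\lambda$, where $K\geq1$, $\Lambda=\sum_jw_{m_j}\leq\Lambda_0$, and $g_j\in\NN(m_j,I_j)$ for some tuple $I_j$.
\item \textbf{Selection.} Let $\varrho=C_0r$, where $C_0$ is the universal constant of Proposition \ref{prop:cand} below, and let $\beta=5\alpha$. For each ordered pair $(\nu,\nu')$ of candidates for which $\nu\sim_{2\varrho,4\beta}\nu'$ fails, use \eqref{eq:strassen} to choose a closed set $A=A_{\nu,\nu'}$ with $\nu(A)>\nu'(A^{2\varrho})+4\beta$. Let $\hat\xi$ be the empirical measure of $X_{n'+1},\dots,X_n$. Call $\nu$ \emph{admissible} if $\hat\xi(A_{\nu,\nu'}^\varrho)\geq\nu(A_{\nu,\nu'})-2\beta$ for all such $\nu'$. The estimator $\hat\mu$ is the first admissible candidate, or $\delta_{X_1}$ if there is none.
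\end{itemize}
These choices can be made measurably: the nets depend on the data only through an affine orthonormal frame of $E_I$, and the sets $A_{\nu,\nu'}$ can be taken to be finite unions of rational closed balls.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $2\leq d<D$ and $\mu\in\QQ_{d,D}$. Let $X_1,\dots,X_n$, $n\geq 2$, be a sample from $\mu$ with noise level $\gamma$.
\begin{enumerate}
\item\label{it:up1} Let $0<\alpha\leq1/2$. If $n/\log n\geq Cd^5N/\alpha^4$, then, with probability at least $1-1/n$,
\[\hat\mu\sim_{\eps,25\alpha}\mu\qquad\text{for}\qquad\eps=C\Big(\tau\sqrt{\frac{\log(\kappa d/\alpha)}d}+\gamma\Big).\]
\item\label{it:up2} Let $1\leq p<\infty$ and assume that $\mu\in\QQ_{d,D}(R)$. Take $\alpha=\frac12(\tau/(R\sqrt d))^p$, and let $\hat\mu^0$ be the image of $\hat\mu$ by the projection on the closed ball of center $X_1$ and radius $R+\gamma$. If $n/\log n\geq Cd^{2p+5}(R/\tau)^{4p}N$, then
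\[\E W_p(\hat\mu^0,\mu)\lesssim\tau\sqrt{\frac{p\log(\kappa dR/\tau)}d}+\gamma.\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lower}
Assume that $R\geq C\tau$.
\begin{enumerate}
\item\label{it:low1} If $1\leq n\leq cN/d$, then $\RR_n(W_1)\gtrsim\tau$.
\item\label{it:low2} For every integer $A\geq1$, there is $d_A$ such that, if $d\geq d_A$, $N\geq Cd^2$ and $n\leq Nd^A$, then
\[\RR_n(W_1)\gtrsim\frac\tau A\sqrt{\frac{\log d}d}.\]
\item\label{it:low3} If $\kappa\geq3$, then the bound in \ref{it:low1} already holds on the measures of the model that are supported on one known manifold, in ambient dimension $D\leq d+C\log N$.
\end{enumerate}
\end{theorem}

Points \ref{it:low1} and \ref{it:low2} are proven with uniform measures, so that they also apply to the estimation of the normalized volume measure. Combining the two theorems, and using the estimator $\delta_{X_1}$ when $n$ is small, we obtain \eqref{eq:cutoff}.

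\begin{corollary}[Cutoff]
Fix $p\geq1$, $\kappa\geq1$, $R/\tau\geq C$ and an integer $A\geq2p+8$. For $d$ large enough and $d^3\leq N\leq e^{d^2}$, the risk $\RR_n(W_p)$ is given by \eqref{eq:cutoff}, up to factors depending only on $p$, $\kappa$, $R/\tau$ and $A$.
\end{corollary}

\begin{remark}[Higher accuracies]\label{rem:high}
A manifold of reach at least $\tau$ has reach at least $\theta$ for every $\theta\leq\tau$, and this substitution turns $N$ into $N(\tau/\theta)^d$. Hence, for $\gamma=0$, the conclusion of Theorem \ref{thm:upper}\ref{it:up1} can be obtained for any prescribed $\eps>0$ as soon as
\[\frac n{\log n}\geq\frac{Cd^5N}{\alpha^4}\max\Big\{1,\ \frac{C\tau}\eps\sqrt{\frac{\log(\kappa d/\alpha)}d}\Big\}^d.\]
The usual factor $\eps^{-d}$ thus only sets in below the accuracy $\tau\sqrt{\log d/d}$, as it must by Theorem \ref{thm:lower}\ref{it:low2}.
\end{remark}

Theorem \ref{thm:upper} cannot be obtained by smoothing or interpolating the sample locally.

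\begin{proposition}\label{prop:local}
Let $\mu\in\QQ_{d,D}$, with support $M$, and let $0<\eps\leq\tau/2$. A ball of radius $\eps$ centered on $M$ has $\mu$-measure at most $\frac\kappa N(\frac{6\eps}{5\tau})^d$. Consequently, if $n\leq\frac N{2\kappa}(\frac{5\tau}{6\eps})^d$, then every probability measure $\nu$ supported within distance $\eps/2$ of $n$ points of $M$ satisfies $W_1(\nu,\mu)\geq\eps/4$.
\end{proposition}

\begin{proof}
Let $\tau=1$ and $S(t)=\sinh(\sqrt2t)/\sqrt2$. By \cite[Lemma 3]{BLW}, the ball meets $M$ inside a geodesic ball of radius $t_0=2\arcsin(\eps/2)$. By Lemma \ref{lem:geom} and as $S'\geq1$, the latter has volume at most $d\omega_d\int_0^{t_0}S^{d-1}\leq\omega_dS(t_0)^d$. As a function of $\eps$, $S(t_0)$ is convex, vanishes at $0$ and is less than $0.6$ at $\eps=1/2$, so that $S(t_0)\leq6\eps/5$. Under the condition on $n$, half of the mass of $\mu$ is therefore at distance at least $\eps/2$ from the support of $\nu$.
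\end{proof}

For $\eps=\tau/2$, this shows that $Nd^A$ balls of radius $\tau/2$ centered at the sample carry a mass of at most $\kappa d^A(3/5)^d$. Almost all the mass of $\hat\mu$ is then placed far from every observation.

\section{Proofs of the main theorems}\label{sec:proofs}

In this section, $\tau=1$, $\mu=f\cdot\vol_M$ belongs to $\QQ_{d,D}$, and the parameters are those of \eqref{eq:param}. For $x\in M$ and $u\in\Sp$, we write
\[g_x(u)=\exp_x\Big(\frac\pi2u\Big),\qquad J_x(u)=J_x\Big(\frac\pi2,u\Big),\qquad\delta_x=\int\log J_x\,\dd\lambda.\]
By Lemma \ref{lem:geom}\ref{it:rauch}, the singular values of the differential of $g_x$ lie in $[1,3.3]$. Hence $g_x$ is $6$-Lipschitz and $1\leq J_x\leq4^{d-1}$. On the unit round sphere, $g_x$ is affine and $\delta_x=0$.

\subsection{Geodesic spheres of small volume have low degree}

The next lemma is a quantitative form of the last observation.

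\begin{lemma}\label{lem:energy}
For every $x\in M$ and $m\geq1$, we have $\|g_x-\Pi_mg_x\|^2\leq11\delta_x/(md)$.
\end{lemma}

\begin{proof}
Let $\iota:\Sp\to T_xM\subset\R^D$ be the inclusion, and let $y(t)=\exp_x(tu)$. As $|\ddot y|\leq1$, the angle between $\dot y(t)$ and $\dot y(0)=\iota(u)$ is at most $t$. Therefore,
\[\dotp{g_x(u)-x,\iota(u)}=\int_0^{\pi/2}\dotp{\dot y(t),\iota(u)}\,\dd t\geq\int_0^{\pi/2}\cos t\,\dd t=1.\]
The coordinates of $\iota$ have mean zero and satisfy $-\Delta\iota=(d-1)\iota$. Integrating by parts on $\Sp$ gives
\[\int\dotp{\nabla g_x,\nabla\iota}_{\HS}\,\dd\lambda=(d-1)\int\dotp{g_x-x,\iota}\,\dd\lambda\geq d-1.\]
Let $a_1,\dots,a_{d-1}\in[1,4]$ be the singular values of the differential of $g_x$. Since $\|\nabla\iota\|_\HS^2=d-1$, we obtain
\[\int\|\nabla(g_x-\iota)\|_\HS^2\,\dd\lambda\leq\int\sum_{i=1}^{d-1}(a_i^2-1)\,\dd\lambda\leq11\int\sum_{i=1}^{d-1}\log a_i\,\dd\lambda=11\delta_x.\]
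Here we used that $a^2-1-11\log a$ is convex and is nonpositive at $a=1$ and $a=4$. As $\Pi_m\iota=\iota$, the conclusion follows from \eqref{eq:tail} applied to $g_x-\iota$.
\end{proof}

We attach to each $x\in M$ a degree and a set of directions:
\[m_x=1+\Big\lfloor\frac{\delta_x}{4\log(d+1)}\Big\rfloor,\qquad G_x=\{u\in\Sp:\ J_x(u)\geq w_{m_x-1}\}.\]
As $\delta_x\leq4m_x\log(d+1)$, Lemma \ref{lem:energy} yields
\begin{equation}\label{eq:approx}
\|g_x-\Pi_{m_x}g_x\|^2\leq\frac{44\log(d+1)}d\leq(7r_0)^2.
\end{equation}
We next show that a large degree forces a large volume. The number $\delta_x$ is only an average, and $J_x$ may be close to $1$ in most directions. We will get around this by moving all the mass to $G_x$, which costs little by concentration of measure.

Let $T$ be uniform on $[\pi/2,\pi/2+d^{-1/2}]\subset(0,\pi)$, and let $\lambda_x=\lambda(\cdot\,|\,G_x)$. Let $\eta_x$ be the law of $\exp_x(TU)$, where $U$ is independent of $T$ and has law $\lambda$. Let $\nu_x$ be defined in the same way, with $U$ of law $\lambda_x$. Note that
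\begin{equation}\label{eq:shell}
|\exp_x(TU)-g_x(U)|\leq d^{-1/2}\leq r_0.
\end{equation}

\begin{lemma}\label{lem:domination}
For every $x\in M$, we have $\lambda(G_x)\geq1/d$ and $\nu_x\leq(N_0/w_{m_x})\,\mu$.
\end{lemma}

\begin{proof}
Write $m=m_x$. If $m=1$, then $G_x=\Sp$. Otherwise,
\[2\log w_{m-1}\leq\delta_x\leq\log w_{m-1}+\lambda(G_x)\,d\log4,\]
and $w_{m-1}\geq9$ gives $\lambda(G_x)\geq1/d$. For $t$ in the range of $T$ and $u\in G_x$, Lemma \ref{lem:geom}\ref{it:gunther} implies that
\[J_x(t,u)\geq J_x(u)\sin^{d-1}t\geq w_{m-1}\Big(1-\frac1{2d}\Big)^{d-1}\geq\frac{w_{m-1}}2.\]
By the same lemma, the density of $\nu_x$ with respect to $\vol_M$ at $\exp_x(tu)$ is
\[\frac{\sqrt d}{\lambda(G_x)\,d\omega_d\,J_x(t,u)}\leq\frac{2\sqrt d}{\omega_dw_{m-1}}=\frac{2\sqrt d(d+1)^2}{\omega_dw_m}\leq\frac{5d^{5/2}}{\omega_dw_m}.\]
We conclude with the inequality $\vol_M\leq\mu/\fmin=N\omega_d\,\mu$.
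\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

\subsubsection*{Step 1: a continuous mixture} By Lemma \ref{lem:geom}\ref{it:liouville}, $\int\eta_x\,\dd\vol_M(x)=\vol_M$. Multiplying by $f$, we find that
\[\mu=\int\mu_x\,\dd\vartheta(x),\qquad\text{where}\quad\mu_x=\frac{f\cdot\eta_x}{\int f\dd\eta_x}\quad\text{and}\quad\dd\vartheta(x)=\Big(\int f\dd\eta_x\Big)\dd\vol_M(x).\]
In particular, $\vartheta$ is a probability measure. The measure $\mu_x$ is the law of a point $\exp_x(T'U')$, where $T'$ takes its values in the range of $T$ and the law of $U'$ is at most $\kappa\lambda$. Also, $\lambda_x\leq d\lambda$. By Lemma \ref{lem:cond}\ref{it:cond1}, the Lipschitz bound on $g_x$ and \eqref{eq:shell},
\begin{equation}\label{eq:close}
\mu_x\sim_{25r_0,\alpha}(g_x)_\#\lambda\qquad\text{and}\qquad\nu_x\sim_{25r_0,\alpha}(g_x)_\#\lambda.
\end{equation}
Hence $\mu\sim_{50r_0,2\alpha}\nu$, where $\nu=\int\nu_x\,\dd\vartheta(x)$.

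\subsubsection*{Step 2: a finite mixture} Let $h_x$ be the density of $\nu_x$ with respect to $\mu$, so that $h=\int h_x\,\dd\vartheta(x)$ is that of $\nu$. Let $x_1,\dots,x_K$ be the points of a Poisson process on $M$ with intensity $\alpha^{-2}N_0w_{m_x}^{-1}\dd\vartheta(x)$. Write $m_j=m_{x_j}$ and
\[\tilde h=\frac{\alpha^2}{N_0}\sum_{j=1}^Kw_{m_j}h_{x_j}.\]
For each $y\in M$, the random variable $\tilde h(y)$ has mean $h(y)$. As $h_x\leq N_0/w_{m_x}$ by Lemma \ref{lem:domination}, its variance is
\[\frac{\alpha^2}{N_0}\int w_{m_x}h_x(y)^2\,\dd\vartheta(x)\leq\alpha^2h(y).\]
Therefore, $\E\int|\tilde h-h|\,\dd\mu\leq\alpha\int\sqrt h\,\dd\mu\leq\alpha$. Fix a realization for which $\int|\tilde h-h|\,\dd\mu\leq\alpha$, and let $\Lambda=\sum_jw_{m_j}$. Then $\alpha^2\Lambda/N_0=\int\tilde h\,\dd\mu$ lies in $[1-\alpha,1+\alpha]$, so that $0<\Lambda\leq\Lambda_0$. Normalizing $\tilde h$ changes it by at most $\alpha$ in $L_1(\mu)$, which gives
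\[\nu\sim_{0,\alpha}\frac1\Lambda\sum_{j=1}^Kw_{m_j}\nu_{x_j}.\]
Finally, we use \eqref{eq:close} to replace each $\nu_{x_j}$ by $(g_{x_j})_\#\lambda$. Together with \eqref{eq:approx}, this proves the theorem with $g_j=g_{x_j}$.\qed

\subsection{Approximation by the candidates}

The coefficients of the maps $g_j$ are vectors of $\R^D$. To avoid any dependence on $D$, we show that each $g_j$ is close to the affine span of a few observations.

\begin{lemma}\label{lem:span}
Let $x\in M$, $m=m_x$ and $\ell=\ell_m$. Let $X'_0,\dots,X'_\ell$ be i.i.d.~copies of $X'=Y'+Z'$, where $Y'$ has law $\nu_x$ and $|Z'|\leq\gamma$, and let $E$ be their affine span. With probability at least $3/4$, we have $\|g_x-\pr_E\circ g_x\|\lesssim r$.
\end{lemma}

\begin{proof}
By \eqref{eq:shell}, we have $|X'-g_x(U)|\leq r$ for some $U$ of law $\lambda_x$. In particular, $|X'-x|\leq\pi/2+r$. The map $\Pi_mg_x$ takes its values in an affine subspace $V$ of dimension less than $P_m$. The function $\dist(g_x,V)$ is $6$-Lipschitz, so that \eqref{eq:approx} and Lemma \ref{lem:cond}\ref{it:cond2} give $\E\dist(X',V)^2\lesssim r^2$.

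Take $X'$ independent of $X'_0,\dots,X'_\ell$ and condition on $X_0'$. Let $\zeta=X'-X_0'$ and $\zeta_i=X_i'-X_0'$. These vectors have norm at most $B=\pi+2r$. The matrices $\Sigma=\E\,\zeta\zeta^\top$ and $\hat\Sigma=\ell^{-1}\sum_{i=1}^\ell\zeta_i\zeta_i^\top$ thus satisfy $\E\|\hat\Sigma-\Sigma\|_\HS^2\leq B^4/\ell$. Let $H$ be the orthogonal projector on the first $P_m$ eigenvectors of $\Sigma$ (the identity if $D\leq P_m$). As $V-X_0'$ is contained in a linear subspace of dimension at most $P_m$, we have
\[\tr(\Sigma(\mathrm{id}-H))\leq\E\dist(X',V)^2\lesssim r^2.\]
Let $Q$ be the orthogonal projector on $\{\zeta_1,\dots,\zeta_\ell\}^\perp$, so that $Q\hat\Sigma=0$. Since $\Sigma(\mathrm{id}-H)$ is positive semidefinite,
\begin{align*}
\E\big[\dist(X',E)^2\,\big|\,X_0',\dots,X_\ell'\big]=\tr(Q\Sigma)&=\tr(Q(\Sigma-\hat\Sigma)H)+\tr(Q\Sigma(\mathrm{id}-H))\\
&\leq\sqrt{P_m}\,\|\Sigma-\hat\Sigma\|_\HS+Cr^2.
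\end{align*}
The right-hand side has expectation at most $B^2/d+Cr^2\lesssim r^2$. By Markov's inequality, with probability at least $3/4$, the $6$-Lipschitz function $\dist(g_x,E)$ has norm at most $Cr$ in $L_2(\lambda_x)$. Lemma \ref{lem:cond}\ref{it:cond2} transfers this bound to $L_2(\lambda)$.
\end{proof}

\begin{proposition}\label{prop:cand}
There is a universal constant $C_0$ such that the following holds if $n/\log n\geq Cd^5N/\alpha^4$.
\begin{enumerate}
\item\label{it:count} We have $\log|\CC|\leq3d^2\Lambda_0\log n$.
\item\label{it:exists} With probability at least $1-n^{-2}$, some $\nu^*\in\CC$ satisfies $\nu^*\sim_{(C_0-1)r,5\alpha}\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{it:count} For $g\in\GG(m,I)$, the polynomial $\Pi_mg-X_{i_0}$ lies in the ball of radius $\pi+r$ of a Euclidean space of dimension at most $\ell_mP_m=d^2w_m$. As $r\geq d^{-1/2}$, a volume argument gives
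\[|\NN(m,I)|\leq(3+2\pi/r)^{d^2w_m}\leq(9\sqrt d)^{d^2w_m}\leq n^{d^2w_m}.\]
There are at most $n^{\ell_m+1}\leq n^{d^2w_m}$ tuples $I$. Thus, a given sequence of degrees yields at most $n^{2d^2\Lambda_0}$ candidates. There are at most $2^{\Lambda_0}$ sequences of positive integers with sum at most $\Lambda_0$, which bounds the number of sequences of degrees.

\ref{it:exists} Let $x$ be one of the points $x_j$ from the proof of Theorem \ref{thm:structure}, and let $m=m_x$. Independently for each $i\leq n'$, mark the index $i$ with probability $h_x(Y_i)w_m/N_0$, which is at most $1$ by Lemma \ref{lem:domination}. Each index is then marked with probability $w_m/N_0$. Given the set of marked indices, the marked observations are i.i.d.~and of the form considered in Lemma \ref{lem:span}.

Our assumption on $n$ allows us to find, among the first $n'$ indices, at least $3\log_2n$ disjoint blocks of size $\lceil4d^2N_0\rceil$. The number of marked indices in a block is binomial, with mean at least $4d^2w_m\geq\max(4(\ell_m+1),144)$. By Chebyshev's inequality, it is at least $\ell_m+1$ with probability at least $3/4$. By Lemma \ref{lem:span}, each block therefore contains, with probability at least $1/2$, a tuple $I$ of marked indices such that
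\begin{equation}\label{eq:good}
\|g_x-\pr_{E_I}\circ g_x\|\lesssim r.
\end{equation}
The blocks are independent and $K\leq\Lambda_0\leq n$. Hence, with probability at least $1-n^{-2}$, such a tuple exists for each of the points $x_1,\dots,x_K$.

On this event, consider $g=\pr_{E_I}\circ g_x$. It is $6$-Lipschitz, it satisfies $|g-X_{i_0}|\leq|g_x-X_{i_0}|\leq\pi+r$, and $\|g-\Pi_mg\|\leq7r_0$ by \eqref{eq:approx}. Thus $g\in\GG(m,I)$. By maximality, some $\hat g\in\NN(m,I)$ satisfies $\|\hat g-g\|\leq15r$, so that $\|\hat g-g_x\|\leq Cr$ by \eqref{eq:good}. The function $|\hat g-g_x|$ is $12$-Lipschitz. By \eqref{eq:levy}, it exceeds $Cr+24r_0$ on a set of measure at most $e^{-dr_0^2}\leq\alpha$, that is $\hat g_\#\lambda\sim_{(C+24)r,\alpha}(g_x)_\#\lambda$. Making this replacement in each component of the mixture of Theorem \ref{thm:structure} gives the candidate $\nu^*$.
\end{proof}

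\subsection{Proof of Theorem \ref{thm:upper}}

\ref{it:up1} Condition on $X_1,\dots,X_{n'}$, and assume that the event of Proposition \ref{prop:cand}\ref{it:exists} holds. Let $\xi$ be the law of $X_1$. As $\xi\sim_{\gamma,0}\mu$, we have $\nu^*\sim_{\varrho,\beta}\xi$. By Hoeffding's inequality, $|\hat\xi-\xi|\leq\beta$ on all the sets $A_{\nu,\nu'}^\varrho$, except with probability at most
\[2|\CC|^2e^{-n\beta^2}\leq2\exp\big(60\,d^{9/2}N\alpha^{-2}\log n-25n\alpha^2\big)\leq n^{-2}.\]
Assume that these inequalities hold. For $A=A_{\nu^*,\nu'}$, we have $\hat\xi(A^\varrho)\geq\xi(A^\varrho)-\beta\geq\nu^*(A)-2\beta$. Hence $\nu^*$ is admissible, and so $\hat\mu$ is an admissible candidate. If $\hat\mu\sim_{2\varrho,4\beta}\nu^*$ failed, the set $A=A_{\hat\mu,\nu^*}$ would satisfy
\[\hat\mu(A)\leq\hat\xi(A^\varrho)+2\beta\leq\xi(A^\varrho)+3\beta\leq\nu^*(A^{2\varrho})+4\beta,\]
contrary to its definition. Therefore, $\hat\mu\sim_{3\varrho,25\alpha}\mu$ with probability at least $1-2n^{-2}\geq1-1/n$.

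\ref{it:up2} The ball contains $M$, and the projection on it is $1$-Lipschitz. The conclusion of \ref{it:up1} thus holds for $\hat\mu^0$ as well, and both measures live on a set of diameter $2(R+\gamma)$. As $1/n\leq\alpha$,
\[\E W_p(\hat\mu^0,\mu)\leq\eps+2(R+\gamma)\big((25\alpha)^{1/p}+\alpha\big)\lesssim\eps+\frac\tau{\sqrt d}+\gamma.\]
It remains to note that $\log(\kappa d/\alpha)\leq3p\log(\kappa dR/\tau)$.\qed

\section{Computational considerations and open questions}\label{sec:comp}

Once $\hat\mu$ is known, sampling from it amounts to drawing a component and evaluating a map at a uniform point of $\Sp$. Finding $\hat\mu$ is another matter: we search through a set of size exponential in $N$, and we make no claim of computational efficiency. It would be interesting to know whether the cutoff can be attained in time polynomial in $n$ and $D$. Our estimator also requires the parameters of the model, and we did not try to optimize the powers of $d$ or the universal constants.

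We have determined the minimax risk when $n/N$ is polynomial in $d$, whereas \eqref{eq:divol} describes the limit $n\to\infty$. In between, Remark \ref{rem:high} gives an upper bound that we do not expect to be sharp. This intermediate regime, where the regularity of the manifold and of the density should start to matter, remains open.

\appendix

\section{Lower bounds on minimax risks}

We prove Theorem \ref{thm:lower}, with $\tau=1$. The manifolds that we use are perturbed products of a long curve and a sphere.

\subsection{A family of manifolds}

Let $L\geq2$ be an integer. Given frequencies $j_1,\dots,j_k\in\{1,\dots,L\}$, consider the closed curve
\[\Gamma:s\in\R/2\pi L\mathbb Z\mapsto k^{-1/2}\big(e^{\mathrm ij_ls/L}\big)_{1\leq l\leq k}\in\mathbb C^k=\R^{2k}.\]
It satisfies $|\Gamma|=1$ and $|\ddot\Gamma|\leq1$, and it has a constant speed $v\leq1$. We write $|s-s'|\in[0,\pi L]$ for the distance on the circle.

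\begin{lemma}\label{lem:curve}
There is a universal constant $c_0\in(0,1]$ such that the inequality
\begin{equation}\label{eq:chord}
|\Gamma(s)-\Gamma(s')|^2\geq c_0\min(|s-s'|^2,1)\qquad\text{for all }s,s'
\end{equation}
holds for the full list of frequencies $1,\dots,L$, and also for some list of size $k\leq C\log L$.
\end{lemma}

\begin{proof}
For $0<t\leq\pi L$, let $\psi_j(t)=2(1-\cos(jt/L))/\min(t^2,1)$. We need the average of the $\psi_{j_l}$ to be at least $c_0$. Consider first the full list. If $t\geq2\pi$, then $|L^{-1}\sum_je^{\mathrm ijt/L}|\leq\pi/t\leq1/2$, so that the average is at least $1$. If $t\leq2\pi$, we keep the terms $j\leq L/2$ and use $1-\cos x\geq2x^2/\pi^2$ on $[0,\pi]$, which shows that the average is at least $4/(81\pi^2)$. Let $c_0$ be half of this number. The functions $\psi_j$ take their values in $[0,4]$ and are $C$-Lipschitz. Draw $k$ frequencies independently and uniformly. By Hoeffding's inequality on a grid of $CL$ points, the average stays above $c_0$ with positive probability for some $k\leq C\log L$.
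\end{proof}

Fix a curve satisfying \eqref{eq:chord}; in particular $v\geq\sqrt{c_0}$. Let $m\geq0$ be an integer, and let $\eps\in[0,1]$ with $\eps m\leq1$. Set $a_0=5/c_0$ and $b^2=1+18\eps^2m^2$. For $a\geq a_0$, let $M$ be the image of the embedding
\[\Phi(s,z)=\big(a\Gamma(s),\ bz,\ \eps\,\Gamma(s)\otimes z^{\otimes m}\big),\qquad s\in\R/2\pi L\mathbb Z,\ z\in\Sp.\]
The induced metric is the product of a circle of length $2\pi Lv\sqrt{a^2+\eps^2}$ and of a sphere of radius $\sqrt{b^2+\eps^2m}$. Hence the uniform measure on $M$ is the law of $\Phi(s,z)$ for independent uniform $s$ and $z$, and
\begin{equation}\label{eq:vol}
\vol_M(M)=2\pi Lv\sqrt{a^2+\eps^2}\;G\,d\omega_d,\qquad G=(b^2+\eps^2m)^{(d-1)/2}\leq e^{10d\eps^2m^2}.
\end{equation}

\begin{lemma}\label{lem:reach}
The manifold $M$ has reach at least $1$.
\end{lemma}

\begin{proof}
Let $y=\Phi(s,z)$ and $y'=\Phi(s',z')$. By \cite[Theorem 4.18]{Federer}, it suffices to show that $\dist(y'-y,T_yM)\leq|y'-y|^2/2$. Write $\Delta_1=|\Gamma(s')-\Gamma(s)|^2$ and $\Delta_2=|z'-z|^2$. Let $\theta$ be the signed distance from $s$ to $s'$ if $|s-s'|\leq1$, and $\theta=0$ otherwise. In both cases, \eqref{eq:chord} gives
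\[|\Gamma(s')-\Gamma(s)-\theta\dot\Gamma(s)|\leq\Delta_1/c_0.\]
Let $t=\dotp{z,z'}$ and $e=z'-tz\in T_z\Sp$, so that $|z'-z-e|=1-t=\Delta_2/2$. Let $F(z)=z^{\otimes m}$. We use the inequality $1-t^j\leq j(1-t)$, valid on $[-1,1]$. It gives $|F(z')-F(z)|^2=2(1-t^m)\leq m\Delta_2$ and, for $m\geq1$,
\begin{align*}
|F(z')-F(z)-\dd F_z(e)|^2&=2(1-t^m)+m(1-t^2)(1-2t^{m-1})\\
&\leq m(1-t)^2+4m(m-1)(1-t)^2\leq m^2\Delta_2^2.
\end{align*}
The left-hand side vanishes for $m=0$. The third block of $y'-y-\dd\Phi(\theta,e)$ is $\eps$ times
\[(\Gamma(s')-\Gamma(s)-\theta\dot\Gamma(s))\otimes F(z)+\Gamma(s)\otimes(F(z')-F(z)-\dd F_z(e))+(\Gamma(s')-\Gamma(s))\otimes(F(z')-F(z)),\]
so that its norm is at most $\frac32\eps(\Delta_1/c_0+m\Delta_2)$. Adding the three blocks, we obtain
\[\dist(y'-y,T_yM)^2\leq\frac{a^2+5}{c_0^2}\Delta_1^2+\frac{b^2+18\eps^2m^2}4\Delta_2^2\leq\frac{a^4\Delta_1^2+b^4\Delta_2^2}4\leq\frac{|y'-y|^4}4.\qedhere\]
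\end{proof}

The volume can be prescribed. Given $N'\geq8\pi a_0dG$, take
\begin{equation}\label{eq:L}
L=\Big\lfloor\frac{N'}{4\pi a_0dG}\Big\rfloor\geq\max\Big(2,\frac{N'}{8\pi a_0dG}\Big),
\end{equation}
and choose $a$ such that $\vol_M(M)=N'\omega_d$. By \eqref{eq:vol}, $v\sqrt{a^2+\eps^2}\in[2a_0,3a_0]$. Hence $a_0\leq a\leq3a_0/\sqrt{c_0}$, and the diameter of $M$ is at most a universal constant.

\subsection{Manifolds in unknown position}

\begin{lemma}\label{lem:rotation}
Let $\mu_0$ be a compactly supported probability measure on a $q$-dimensional linear subspace $V$ of $\R^D$, with $D\geq4q$. For every estimator $\hat\mu$ based on $n$ observations from $O_\#\mu_0$, where $O$ is an unknown orthogonal matrix,
\[\sup_O\E W_1(\hat\mu,O_\#\mu_0)\geq\frac14\inf_E\int\dist(y,E)\,\dd\mu_0(y),\]
the infimum being over the linear subspaces of dimension at most $n$.
\end{lemma}

\begin{proof}
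Let $Y_1,\dots,Y_n$ be i.i.d.~with law $\mu_0$, and let $E$ be their span, of dimension $q'$. Given these points, let $O$ and $S$ be independent and Haar distributed, $O$ on the orthogonal group and $S$ on the subgroup that fixes $E$ pointwise. Then $O$ and $OS$ are both Haar distributed and independent of the $Y_i$, and they produce the same observations $OY_i=OSY_i$. By the triangle inequality, twice the Bayes risk is at least
\[\E W_1(O_\#\mu_0,(OS)_\#\mu_0)=\E W_1(\mu_0,S_\#\mu_0)\geq\E\int\dist(Sy,V)\,\dd\mu_0(y).\]
Let $y_\perp=y-\pr_Ey$. As $E\subset V$, we have $\dist(Sy,V)\geq|y_\perp|-|\pr_VSy_\perp|$. Given $E$, the vector $Sy_\perp$ is uniform on a sphere of $E^\perp$, so that $|\pr_VSy_\perp|^2$ has mean $\frac{q-q'}{D-q'}|y_\perp|^2\leq\frac14|y_\perp|^2$. The mean of $\dist(Sy,V)$ is therefore at least $\frac12\dist(y,E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}\ref{it:low1} and \ref{it:low2}]
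Use the full list of frequencies and $N'=N$. The uniform measure $\mu_0$ on $M$ then has density $\fmin$, so that it belongs to the model, and so do its rotations. Let $\zeta=\Gamma(s)\otimes z^{\otimes m}$ for uniform $s$ and $z$, let $\zeta'$ be an independent copy, and let $\Sigma=\E\,\zeta\zeta^\top$. With the convention $(0/d)^0=1$,
\[\|\Sigma\|_\HS^2=\E\dotp{\zeta,\zeta'}^2=\frac1{2L}\cdot\frac{1\cdot3\cdots(2m-1)}{d(d+2)\cdots(d+2m-2)}\leq\frac1{2L}\Big(\frac md\Big)^m.\]
Assume that
\begin{equation}\label{eq:ncond}
8n(m/d)^m\leq L.
\end{equation}
Then every subspace $E'$ of dimension at most $n$ satisfies $\E|\pr_{E'}\zeta|^2\leq\sqrt n\|\Sigma\|_\HS\leq1/4$. As $|\zeta|=1$, this gives $\E\dist(\zeta,E')\geq1/2$. Projecting on the third block, we find that $\int\dist(y,E)\,\dd\mu_0(y)\geq\eps/2$ whenever $\dim E\leq n$. By Lemma \ref{lem:rotation}, $\RR_n(W_1)\geq\eps/8$.

For \ref{it:low1}, take $m=0$ and $\eps=1$, so that $G=1$. If $1\leq n\leq N/(64\pi a_0d)$, then \eqref{eq:L} applies and gives \eqref{eq:ncond}.

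For \ref{it:low2}, take $m=A+3$ and $\eps=m^{-1}\sqrt{\log d/(10d)}$, so that $G\leq d$. If $N\geq8\pi a_0d^2$, then \eqref{eq:L} gives $L\geq N/(8\pi a_0d^2)$. Thus \eqref{eq:ncond} holds for all $n\leq Nd^A$ as soon as $d\geq64\pi a_0m^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}\ref{it:low3}]
Use the short list of frequencies, with $m=0$, $\eps=0$ and $N'=N/2$. The third block vanishes, so that $M\subset\R^{2k+d}$. Split the circle into the $L$ arcs $[2\pi(j-1),2\pi j)$. For $\sigma\in\{-1,1\}^L$, let $\mu_\sigma$ have density $2\fmin(1+\frac12\sigma_j\sin s)$ above the $j$th arc. This is a probability density with values in $[\fmin,3\fmin]$.

Let $\sigma$ and $\sigma'$ differ in $h$ coordinates. By \eqref{eq:chord}, the function equal to $\frac12(\sigma_j-\sigma'_j)\sin s$ above the $j$th arc is $(2/\sqrt{c_0})$-Lipschitz on $M$. Its integral against $\mu_\sigma-\mu_{\sigma'}$ is $h/(2L)$, so that $W_1(\mu_\sigma,\mu_{\sigma'})\gtrsim h/L$. If $h=1$, the total variation distance between the two measures is at most $1/L$. By Assouad's lemma \cite{Yu}, in the form stated in \cite[Appendix G]{Divol}, the minimax risk over this family is at least $c(1-1/L)^{2n}$. This is bounded below for $n\leq L$, and $L\gtrsim N/d$ by \eqref{eq:L}.
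\end{proof}

\end{document}
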